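# Equilibrium Effects from a Single A/B Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** When units interact through a shared environment, comparing treated and control units does not reveal the effect of treating everyone. The usual remedies randomize the whole market, which is noisy, or assume a model of the interaction. We show that neither is needed when equilibrium is reached gradually. We study $n$ units over $T$ days, with unknown nonlinear mean-field dynamics and unobserved aggregate shocks that are independent across days. Suppose the one-day treatment effect has size $\delta$ and $n\ge T$. Under smoothness and overlap conditions, one A/B test with a fixed treatment probability estimates the long-run global effect with error of order $\delta/\sqrt T+1/\sqrt{nT}$. This rate is minimax over all adaptive designs, whereas switchbacks cannot improve on $\min(\delta,1/\sqrt T)$. We also characterize when the test identifies the effect, construct confidence intervals, and learn the best treatment probability with optimal regret $\log T$. If equilibrium is instantaneous, or shocks may be serially dependent, regret of order $\sqrt T$ is unavoidable.

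*Keywords*: experimental design, interference, mean-field dynamics, aggregate shocks, minimax rate.

## 1 Introduction

A randomized trial compares units that face the same environment. This makes it precise, because anything that affects the whole population cancels from the comparison. It also means that the trial misses any effect that the treatment has on the environment itself.

**Example 1 (Herd Effects).** Each period, a fraction of a population receives short-lived protection against an infection. A person's risk depends on their own protection, on current prevalence, and on shocks such as weather. A trial measures the benefit of protection at the prevailing prevalence. Protecting everyone would also lower prevalence, which would lower risk further. The size of this feedback depends on a transmission mechanism that the analyst may not know.

### 1.1 Market-Level Randomization and Structural Models

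One remedy is a switchback, which treats everyone on some days and no one on others (Bojinov et al., 2023; Hu and Wager, 2022). Aggregate shocks then no longer cancel, and detecting an effect of size $\delta$ takes on the order of $\delta^{-2}$ days, however large the market.

Wager and Xu (2021) proposed a second remedy, local experimentation. They randomize payments across suppliers and convert the measured response into an equilibrium gradient. This reduces regret from $\sqrt T$ to $\log T$ in the large-market limit. The conversion requires a known allocation function, and suppliers who care only about expected earnings. They explain that vaccination seems out of reach because it has no comparable choice model. They also leave open what happens when equilibrium emerges over time.

The general question is whether unit-level randomization can measure equilibrium effects when the mechanism of interference is unknown.

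### 1.2 Learning Feedback from Aggregate Shocks

We show that it can, provided that the market adjusts gradually. Each day, the treated arm shows where the market would have moved had everyone been treated, under that day's shock. Over many days, shocks move the market across the states that a launch would visit. Together these observations determine the steady state after launch.

The table summarizes our minimax results for $n\ge T$ and $\delta\ge(nT)^{-1/2}$. The parameter $\varepsilon$ measures serial dependence of the shocks, and is fixed in the regret column.

| Setting | Error for the global effect | Regret |
|---|---|---|
| Gradual adjustment, independent shocks | $\asymp \delta/\sqrt T+1/\sqrt{nT}$ | $\asymp\log T$ |
| The same, using only market-wide averages | $\gtrsim\min(\delta,1/\sqrt T)$ | $\gtrsim\sqrt T$ |
| Instantaneous equilibrium | $\gtrsim\min(\delta,1/\sqrt T)$ | $\gtrsim\sqrt T$ |
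| Serially dependent shocks | $\gtrsim\min(\delta\varepsilon,1/\sqrt T)$ | $\gtrsim\sqrt T$ |

In the first row, aggregate noise is multiplied by the effect size. In a large market, the number of days needed for error $0.1\,\delta$ therefore stays bounded as $\delta\to0$. The other rows show that this gain depends on unit-level data, gradual adjustment and independent shocks.

### 1.3 Related Work

Later work on local experimentation uses other kinds of structure, including market-clearing prices that can be perturbed (Munro et al., 2021) and queueing models (Li et al., 2023). Farias et al. (2022) need no such structure, but randomize one action per step of a Markov chain. Their estimator is a policy gradient, with bias of second order in the effect size. Our estimate of the derivative is a mean-field analogue of theirs, and our estimate of the global effect involves no linearization in the effect size.

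The closest modeling idea is causal message passing (Shirani and Bayati, 2024, 2025), which fits a recursion for aggregate outcomes and iterates it under a counterfactual policy. Overman et al. (2026) use subpopulations as additional realizations of a parametric recursion. Yu et al. (2026) estimate global effects from arm-level averages in a linear varying-coefficient model. To our knowledge, ours are the first nonparametric guarantees for a fixed allocation under unobserved aggregate shocks in which the error scales with the effect.

Our estimator adapts stationary balancing weights from off-policy evaluation (Liu et al., 2018; Uehara et al., 2020; Kallus and Uehara, 2022). Those methods require the target action to be taken with non-negligible probability, whereas treating everyone has probability $2^{-n}$ in an even split. Inferring responses from natural fluctuations is the idea behind linear response theory (Hairer and Majda, 2010). Wolf (2023) combines cross-sectional effects with aggregate time series under an economic equivalence condition. Cassel et al. (2020) show that knowing the input matrix gives polylogarithmic regret in linear-quadratic control, and here the A/B test supplies a nonlinear counterpart of that knowledge.

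## 2 Designing Experiments under Gradual Adjustment

A linear example shows where the rate comes from. Let $X_t$ be the average outcome entering day $t$, let $W_{it}$ be the treatment of unit $i$, and let $A_t$ be an independent daily shock. Suppose that unit $i$ responds with

$$Y_{it}=aX_t+\delta W_{it}+A_t+\text{noise}_{it},\qquad |a|<1 .$$

The long-run global effect is $\delta/(1-a)$. The difference between arms estimates $\delta$ with error $1/\sqrt{nT}$, because $A_t$ cancels. Regressing $X_{t+1}$ on $X_t$ estimates $a$ with error $1/\sqrt T$, because past shocks supply variation in $X_t$. The second error is multiplied by $\delta$, so the total is $\delta/\sqrt T+1/\sqrt{nT}$.

If units responded to today's average instead, the same shock would drive both the regressor and the outcome. This is the reflection problem of Manski (1993). Below we obtain the rate of the linear example without assuming any functional form.

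## 3 Model: Mean-Field Dynamics with Aggregate Shocks

The observed state $X_t$ lies in a compact convex set $\mathcal X\subset[0,1]^d$ with nonempty interior. The initial state is arbitrary. Let $\mathcal F_t$ contain everything that happened before day $t$, observed or not.

On day $t$ an unobserved shock $A_t$ occurs. Unit $i$ has potential responses $Y_{it}(w)\in\mathcal X$ and rewards $R_{it}(w)\in\mathbb R$, for $w\in\{0,1\}$. The platform chooses $W_{it}$ using its past observations and its own random numbers. It observes $Y_{it}=Y_{it}(W_{it})$ and $R_{it}=R_{it}(W_{it})$, and the next state is

$$X_{t+1}=\frac1n\sum_{i=1}^nY_{it}.$$

Fix an integer $s>d/2+4$ and constants $B\ge1$, $\rho\in(0,1)$ and $\eta\in(0,1/4]$. Unless stated otherwise, positive constants $C$ and $c_0$ depend only on these and on $\mathcal X$.

**Assumption 1 (Mean-field responses).** Given $(\mathcal F_t,A_t)$, the vectors of potential responses and rewards are independent across units. There are functions $F_w$, with values in $\mathcal X$, and $G_w$ such that

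$$\frac1n\sum_i\mathbb E[Y_{it}(w)\mid\mathcal F_t,A_t]=F_w(X_t,A_t),\qquad \frac1n\sum_i\mathbb E[R_{it}(w)\mid\mathcal F_t,A_t]=G_w(X_t,A_t).$$

Moreover, $\mathbb E[R_{it}(w)^4\mid\mathcal F_t]\le B^4$.

Units may have memory. For example, $Y_{it}$ may indicate which of finitely many states unit $i$ occupies, so that $X_t$ is their empirical distribution.

**Assumption 2 (Shocks).** There are a law $\alpha$ and a number $\varepsilon\in[0,1]$ such that the conditional law $\alpha_t$ of $A_t$ given $\mathcal F_t$ satisfies $\chi^2(\alpha_t\|\alpha)\le\varepsilon^2$.

Our main case is $\varepsilon=0$, in which shocks are independent. The platform does not know $F$, $G$ or $\alpha$.

### 3.1 Steady States

For a treatment probability $p\in[0,1]$, set $F_p=(1-p)F_0+pF_1$, and define $G_p$ in the same way. Write $\mu f=\int f\,d\mu$, and

$$P_pf(x)=\int f(F_p(x,a))\,\alpha(da),\qquad r_p(x)=\int G_p(x,a)\,\alpha(da).$$

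**Assumption 3 (Smoothness and stability).** The maps $F_w(\cdot,a)$ and $G_w(\cdot,a)$ are $C^s$, their derivatives of orders $1,\dots,s$ are bounded by $B$, and $\int G_w(x,a)^4\alpha(da)\le B^4$. For some $\delta\in(0,1]$ and all $a$,

$$\|(F_1-F_0)(\cdot,a)\|_{C^2}+\|(G_1-G_0)(\cdot,a)\|_{C^2}\le B\delta .$$

Each $P_p$ has an invariant law $\nu_p$, and

$$\|P_p^mf-\nu_pf\|_{C^k}\le B\rho^m\|f\|_{C^k}\qquad\text{for } m\ge0,\ k\in\{2,s\}. \tag{1}$$

The long-run reward is $J(p)=\nu_pr_p$, and the **global effect** is $\theta=J(1)-J(0)$. We call $\delta$ the effect size. For the sharp rate we also need overlap between steady states.

**Assumption 4 (Smooth overlap).** Each $\nu_p$ has support $\mathcal X$, and $\|d\nu_p/d\nu_{p'}-1\|_{C^s}\le B\delta|p-p'|$ for all $p,p'$.

The following conditions are sufficient, after adjusting $B$ and $\rho$.

**Proposition 1.** *Suppose that Assumption 2 and the parts of Assumption 3 preceding the invariant law hold.*

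*(a) If every $F_w(\cdot,a)$ is $\rho$-Lipschitz, then (1) holds. Moreover, let $x^w_{t+1}=F_w(x^w_t,A_t)$ start from a common point and be driven by the actual shocks. Then*

$$\Big|\mathbb E\,\frac1T\sum_{t=1}^T\big(G_1(x^1_t,A_t)-G_0(x_t^0,A_t)\big)-\theta\Big|\le C\delta(\varepsilon+1/T).$$

*(b) Suppose $P_p$ has a density $q_p(y\mid x)\ge1/B$ with respect to a probability measure with support $\mathcal X$. Suppose also that $\|q_p\|_{C^s(\mathcal X^2)}\le B$ and $\|q_p-q_{p'}\|_{C^s(\mathcal X^2)}\le B\delta|p-p'|$. Then (1) and Assumption 4 hold.*

**Example 2 (Contagion and Participation).** Let $R_{it}(w)=Y_{it}(w)\in\{0,1\}$ record infection, or participation in a marketplace. Suppose it equals one with log-odds

$$\beta_w(X_t,Y_{i,t-1},U_{it},A_t')+\operatorname{logit}\xi_t .$$

Here the $U_{it}$ are i.i.d. private types. The shock $A_t=(\xi_t,A'_t)$ is i.i.d. with independent components, $\xi_t$ has any Beta law, and $A_t'$ is arbitrary. The unknown functions $\beta_w$ need only be uniformly bounded in $C^{s+2}$ as functions of $x$, with $\|\beta_1-\beta_0\|_{C^{s+2}}\le\delta$. Then Assumptions 1–4 hold, with constants that depend on these bounds and on the Beta law (Appendix B.4).

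The feedback in this example need not be weak or monotone. It also allows people who do not respond to treatment but still benefit from herd effects, the case that Wager and Xu single out as an obstacle.

## 4 Learning via Local Experimentation

Our design draws $W_{it}\sim\text{Bernoulli}(\pi)$ independently, for a fixed $\pi\in[\eta,1-\eta]$. Write $\nu=\nu_\pi$, and let $\mathbb E_T$ denote the average over $t=1,\dots,T$. We estimate the slopes

$$\tau(p)=\frac{J(p)-J(\pi)}{p-\pi},\qquad \tau(\pi)=J'(\pi).$$

These determine the whole response curve relative to $J(\pi)$, and $\theta=(1-\pi)\tau(1)+\pi\tau(0)$.

### 4.1 Estimating Equilibrium Effects

Let $\bar R_t$ be the average reward on day $t$. Define the daily contrasts

$$(\hat\Delta_t,\hat\Gamma_t)=\frac1n\sum_i\frac{W_{it}-\pi}{\pi(1-\pi)}\,(Y_{it},R_{it}),$$

and the one-day counterfactuals

$$\hat X_t(p)=X_{t+1}+(p-\pi)\hat\Delta_t,\qquad \hat R_t(p)=\bar R_t+(p-\pi)\hat\Gamma_t .$$

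These are unbiased for $F_p(X_t,A_t)$ and $G_p(X_t,A_t)$ at the realized shock.

We look for weights $1+(p-\pi)h(X_t)$ under which the observed states are stationary for the counterfactual transitions. Let $H$ be the Sobolev space of order $s$ of functions on $\mathbb R^d$ with period 2 in each coordinate. Define an operator $\hat{\mathcal L}_p:H\to H\times\mathbb R$ and a vector $\hat\ell_p\in H\times\mathbb R$ by

$$\langle\hat{\mathcal L}_ph,(f,c)\rangle=\mathbb E_T\big[h(X_t)\{f(X_t)-f(\hat X_t(p))+c\}\big],$$

$$\langle\hat\ell_p,(f,c)\rangle=\mathbb E_T\Big[\frac{f(\hat X_t(p))-f(X_{t+1})}{p-\pi}\Big].$$

At $p=\pi$, difference quotients are read as derivatives. With $\lambda=T^{-1/2}+n^{-1}+\varepsilon$, set

$$\hat h_p=\arg\min_{h\in H}\big\{\|\hat{\mathcal L}_ph-\hat\ell_p\|^2+\lambda^2\|h\|^2\big\},\qquad \hat\tau(p)=\mathbb E_T\big[\hat\Gamma_t+\hat h_p(X_t)\hat R_t(p)\big], \tag{2}$$

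and $\hat\theta=(1-\pi)\hat\tau(1)+\pi\hat\tau(0)$. This is a kernel ridge problem, solved by a $T\times T$ linear system. It uses only daily totals for the two arms, and needs no knowledge of $\delta$, $B$ or $\rho$.

The population versions of these objects are

$$\langle\mathcal L_ph,(f,c)\rangle=\nu[h(f-P_pf+c)],\qquad\langle\ell_p,(f,c)\rangle=\frac{\nu[P_pf-P_\pi f]}{p-\pi}.$$

The difficulty of balancing is measured by $\Omega_p(\lambda)=\inf_h\{\|\mathcal L_ph-\ell_p\|+\lambda\|h\|\}$. Put $\lambda_\delta=\delta\lambda+(nT)^{-1/2}+n^{-1}$.

**Theorem 1.** *Under Assumptions 1–3, for all $n,T$ and every interval or point $I\subset[0,1]$,*

$$\mathbb E\Big[\sup_{p\in I}(\hat\tau(p)-\tau(p))^2\Big]^{1/2}\le C\Big(\sup_{p\in I}\Omega_p(\lambda)+\lambda_\delta\Big).$$

*If Assumption 4 also holds, then $\Omega_p(\lambda)\le C\delta\lambda$ for all $p$. In particular,*

$$\mathbb E[(\hat\theta-\theta)^2]^{1/2}\le C\Big(\frac{\delta}{\sqrt T}+\frac1{\sqrt{nT}}+\frac1n+\delta\varepsilon\Big). \tag{3}$$

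When $n\ge T$, the term $1/n$ is absorbed by $1/\sqrt{nT}$.

**Remark 1 (Vanishing Perturbations).** Let the two arms be payments that differ from the status quo by $\pm\zeta$, with Assumptions 1–4 holding for $\delta=\zeta$ and $\varepsilon=0$. For $n\ge T$, the estimate $\hat\theta/(2\zeta)$ recovers the central difference quotient of long-run reward with error $O(T^{-1/2}+\zeta^{-1}(nT)^{-1/2})$. Perturbations of size $n^{-1/2}$ thus give root-$T$ estimates of the equilibrium payment sensitivity.

Consistency requires much less than Assumption 4, and the condition is exact.

**Theorem 2.** *Let Assumptions 1–3 hold with $\varepsilon=0$ and $(F,G,\alpha)$ fixed.*

*(a) If $p\ne\pi$ and $\operatorname{supp}\nu_p\subset\operatorname{supp}\nu_\pi$, then $\hat\tau(p)\to\tau(p)$ in $L^2$ as $n,T\to\infty$.*

*(b) If that inclusion fails, then $\tau(p)$ is not identified by the test. There is a second market, satisfying the assumptions with a larger $B$, that has a different $\tau(p)$. For every $T$, the total variation distance between the two data laws tends to zero as $n\to\infty$, provided that $X_1$ approaches $\operatorname{supp}\nu_\pi$.*

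*(c) If $\nu_\pi$ has a Lebesgue density, then $\hat\tau(\pi)\to J'(\pi)$ in $L^2$ as $n,T\to\infty$.*

### 4.2 Confidence Intervals

Define the value function, residual and density ratio

$$V_p=\sum_{m\ge0}(P_p^mr_p-J(p)),\qquad e_p(x,a)=G_p(x,a)+V_p(F_p(x,a))-V_p(x)-J(p),\qquad w_p=\frac{d\nu_p}{d\nu}.$$

**Theorem 3.** *Let Assumptions 1–4 hold with $\varepsilon=0$ and $(F,G,\alpha)$ fixed. If $T\to\infty$ and $n/\sqrt T\to\infty$, then $\sqrt T(\hat\theta-\theta)\Rightarrow\mathcal N(0,\sigma^2)$, where*

$$\sigma^2=\iint\big(w_1(x)e_1(x,a)-w_0(x)e_0(x,a)\big)^2\,\nu(dx)\,\alpha(da)\le C\delta^2 .$$

*Estimates computed on a fixed number $K\ge2$ of equal consecutive blocks are asymptotically independent. If $\sigma>0$, their Student $t_{K-1}$ interval has asymptotically exact coverage.*

The block interval follows Ibragimov and Müller (2010). The variance is small because both residuals are evaluated at the same state and the same shock.

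### 4.3 A Greedy Algorithm

Let $\Lambda$ be a known continuous treatment cost, and let $p^*$ maximize $u=J-\Lambda$ on $I=[\eta,1-\eta]$. If day $t$ uses probability $p_t$, the regret is

$$\mathrm{Reg}_T=\mathbb E\sum_{t=1}^T\big(u(p^*)-u(p_t)\big).$$

Start from any $\pi_1\in I$. In epoch $k$, run the Bernoulli$(\pi_k)$ design for $2^k$ days and compute $\hat\tau_k$ by (2). Then choose

$$\pi_{k+1}\in\arg\max_{p\in I}\{(p-\pi_k)\hat\tau_k(p)-\Lambda(p)\}.$$

**Theorem 4.** *Let Assumptions 1–4 hold with $\varepsilon=0$. Suppose $u(p^*)-u(p)\ge\kappa(p-p^*)^2$ on $I$ for some $\kappa>0$. Then, for $T\ge2$,*

$$\mathrm{Reg}_T\le C(\log T+T/n^2),$$

*where $C$ also depends on $\kappa$ and $\sup|\Lambda|$.*

The algorithm never explores at the market level, and $u$ need not be concave.

### 4.4 Comparison with Rates for Other Designs

Let $\mathcal M(\delta,\varepsilon)$ be the class of markets on $[0,1]^d$ that satisfy Assumptions 1–4, for a sufficiently large fixed $B$.

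We also consider the *static* version of the model, with independent shocks. Responses $Y_{it}(w,x)$ and $R_{it}(w,x)$ have average means $F_w(x,A_t)$ and $G_w(x,A_t)$ as before. They are now evaluated at the same-day equilibrium $x=n^{-1}\sum_iY_{it}(W_{it},x)$, which we require to be unique. In this version, $J(p)=\int G_p(x_p(a),a)\,\alpha(da)$, where $x_p(a)=F_p(x_p(a),a)$.

**Theorem 5.** *Consider any estimator of $\theta$ and any design, possibly adaptive and dependent across units.*

*(a) Its worst-case root mean squared error over $\mathcal M(\delta,\varepsilon)$ is at least*

$$c_0\Big(\frac\delta{\sqrt T}+\min\Big\{\delta,\frac1{\sqrt{nT}}\Big\}+\min\Big\{\delta\varepsilon,\frac1{\sqrt T}\Big\}\Big).$$

*(b) If the design is a switchback, or the procedure sees outcomes only through $(X_t,\bar R_t)$, its worst-case error over $\mathcal M(\delta,0)$ is at least $c_0\min(\delta,T^{-1/2})$.*

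*(c) In the static version of $\mathcal M(\delta,0)$, its worst-case error is at least $c_0\min(\delta,T^{-1/2})$, even with all unit-level data.*

Thus (3) is minimax whenever $n\ge T$, $\delta\ge(nT)^{-1/2}$ and $\delta\varepsilon\le T^{-1/2}$. This includes its dependence on serial correlation.

For regret, we allow any adaptive individual probabilities $p_{it}$, with assignments independent given the past, and let $p_t$ be their average.

**Theorem 6.** *Let $\delta=\kappa=1$ and $\Lambda(p)=(p-1/2)^2$, and restrict to markets satisfying the growth condition of Theorem 4. Every procedure has worst-case regret at least $c_0\log T$ over $\mathcal M(1,0)$. If $n\ge\sqrt T$, its worst-case regret is at least $c_0\sqrt T$ in each of the following cases:*

1. *it sees outcomes only through $(X_t,\bar R_t)$;*
2. *the market is static;*
3. *the class is $\mathcal M(1,\varepsilon)$, with $\varepsilon>0$ and $T\ge\varepsilon^{-4}$.*

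## 5 Discussion

Wager and Xu allow instantaneous equilibrium and arbitrary shock sequences, and they use a structural model to learn quickly. Theorems 5 and 6 show that some such structure is necessary in their setting. With gradual adjustment and independent shocks, Theorems 1–4 show that it is not.

Our assumptions have limits. The state must be observed and must carry all of the system's memory, and units do not anticipate future policy. Treatment is rerandomized each day, so lasting treatments and fixed assignments with unit-level carryover need further work. The constants can be large when shocks barely cover the post-launch states, and we have not evaluated them numerically. Finally, when Assumption 4 fails, we do not know whether the general bound in Theorem 1 is sharp.

## References

Bojinov, I., Simchi-Levi, D., and Zhao, J. (2023). Design and analysis of switchback experiments. *Management Science*.

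Broder, J., and Rusmevichientong, P. (2012). Dynamic pricing under a general parametric choice model. *Operations Research*.

Cassel, A., Cohen, A., and Koren, T. (2020). Logarithmic regret for learning linear quadratic regulators efficiently. *ICML*.

Farias, V., Li, A., Peng, T., and Zheng, A. (2022). Markovian interference in experiments. *NeurIPS*.

Gill, R., and Levit, B. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*.

Hairer, M., and Majda, A. (2010). A simple framework to justify linear response theory. *Nonlinearity*.

Hu, Y., and Wager, S. (2022). Switchback experiments under geometric mixing. arXiv:2209.00197.

Ibragimov, R., and Müller, U. (2010). t-statistic based correlation and heterogeneity robust inference. *Journal of Business & Economic Statistics*.

Kallus, N., and Uehara, M. (2022). Efficiently breaking the curse of horizon in off-policy evaluation with double reinforcement learning. *Operations Research*.

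Li, S., Johari, R., Kuang, X., and Wager, S. (2023). Experimenting under stochastic congestion. arXiv:2302.12093.

Liu, Q., Li, L., Tang, Z., and Zhou, D. (2018). Breaking the curse of horizon: infinite-horizon off-policy estimation. *NeurIPS*.

Manski, C. (1993). Identification of endogenous social effects: the reflection problem. *Review of Economic Studies*.

Munro, E., Kuang, X., and Wager, S. (2021). Treatment effects in market equilibrium. arXiv:2109.11647.

Overman, W., Shirani, S., and Bayati, M. (2026). Causal effects with unobserved unit types in interacting human-AI systems. arXiv:2603.01339.

Shirani, S., and Bayati, M. (2024). Causal message-passing for experiments with unknown and general network interference. *PNAS*.

Shirani, S., and Bayati, M. (2025). On evolution-based models for experimentation under interference. arXiv:2511.21675.

Uehara, M., Huang, J., and Jiang, N. (2020). Minimax weight and Q-function learning for off-policy evaluation. *ICML*.

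Wager, S., and Xu, K. (2021). Experimenting in equilibrium. *Management Science*. arXiv:1903.02124.

Wolf, C. (2023). The missing intercept: a demand equivalence approach. *American Economic Review*.

Yu, S., Li, T., Lu, Y., Shi, C., Zhou, F., Zou, Z., Zhen, P., and Zhu, H. (2026). Global average treatment effects for individualized randomization experiments with aggregate data. arXiv:2605.26532.

## Appendix A: Proofs of Main Results

We use two standard facts about $H$. First, by Whitney's extension theorem and a cutoff, every $f\in C^s(\mathcal X)$ has an extension with $\|f\|_H\le C\|f\|_{C^s(\mathcal X)}$. Second, since $s>d/2+4$, the trigonometric orthonormal basis $(\phi_j)$ of $H$ satisfies

$$\sum_j\|\phi_j\|_{C^4(\mathbb R^d)}^2<\infty. \tag{4}$$

We identify $V_p$ with such an extension, and write $v_p=(V_p,J(p))$ and $\Delta=F_1-F_0$. The next two lemmas are proved in Appendix B.

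**Lemma 1.** *We have $V_p-P_pV_p+J(p)=r_p$ on $\mathcal X$, and $\|v_p\|\le C$. Both $|J(p)-J(p')|$ and $\inf_{c}\|V_p-V_{p'}-c\|_{C^2(\mathcal X)}$ are at most $C\delta|p-p'|$. For every $p$, including $p=\pi$,*

$$\tau(p)=\nu[r_1-r_0]+\langle\ell_p,v_p\rangle. \tag{5}$$

**Lemma 2.** *Define*

$$N=\sup_p\|\hat{\mathcal L}_p-\mathcal L_p\|+\sup_p\sup_{\|h\|\le1}\big|\mathbb E_T[h(X_t)\hat R_t(p)]-\nu[hr_p]\big|,$$

$$N'=\sup_p\|\hat\ell_p-\ell_p\|+\big|\mathbb E_T\hat\Gamma_t-\nu[r_1-r_0]\big|.$$

*Then $\|N\|_{L^4}\le C\lambda$ and $\|N'\|_{L^4}\le C\lambda_\delta$.*

### A.1 Proof of Theorem 1

Write $b_p(h)=\mathcal L_ph-\ell_p$ and $\hat b_p(h)=\hat{\mathcal L}_ph-\hat\ell_p$. For every $h$, optimality of $\hat h_p$ gives

$$\|\hat b_p(\hat h_p)\|+\lambda\|\hat h_p\|\le\sqrt2\big(\|\hat b_p(h)\|+\lambda\|h\|\big)\le\sqrt2\big(\|b_p(h)\|+(\lambda+N)\|h\|+N'\big).$$

Taking the infimum over $h$,

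$$\|\hat b_p(\hat h_p)\|+\lambda\|\hat h_p\|\le S_p:=\sqrt2\big((1+N/\lambda)\Omega_p(\lambda)+N'\big). \tag{6}$$

It follows that $\|b_p(\hat h_p)\|\le(1+N/\lambda)S_p+N'$. By Lemma 1, every $h$ satisfies

$$\nu[r_1-r_0]+\nu[hr_p]-\tau(p)=\langle b_p(h),v_p\rangle .$$

Applying this at $h=\hat h_p$ gives

$$|\hat\tau(p)-\tau(p)|\le C\|b_p(\hat h_p)\|+N\|\hat h_p\|+N'\le C(1+N/\lambda)^2\,\Omega_p(\lambda)+C(1+N/\lambda)N'.$$

The variables $N$ and $N'$ do not depend on $p$, so Lemma 2 and Cauchy–Schwarz prove the first claim.

For $p\neq\pi$, invariance of $\nu$ and $\nu_p$ gives

$$(p-\pi)\langle\ell_p,(f,c)\rangle=\nu[P_pf-f]=(\nu_p-\nu)[f-P_pf+c]. \tag{7}$$

Under Assumption 4, let $h_p$ be an extension of $(w_p-1)/(p-\pi)$ with $\|h_p\|\le C\delta$. Then (7) says that $b_p(h_p)=0$, so $\Omega_p(\lambda)\le C\delta\lambda$. Since $\mathcal L_p$ and $\ell_p$ are norm-continuous in $p$, we also have $b_\pi(h_p)\to0$ as $p\to\pi$. This gives the same bound at $p=\pi$. ∎

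### A.2 Proof of Theorem 2

We have $\Omega_p(\lambda)\to0$ as $\lambda\to0$ exactly when $\ell_p$ lies in the closure of the range of $\mathcal L_p$. Equivalently, $\ell_p$ must be orthogonal to $\ker\mathcal L_p^*$. Since $H$ is dense in $C(\mathcal X)$, this kernel consists of the pairs $(f,c)$ with $f-P_pf+c=0$ on $\operatorname{supp}\nu$. By Theorem 1, it suffices to check orthogonality in (a) and (c).

(a) The support inclusion makes the right side of (7) vanish for every such pair.

(c) Integrating $f-P_\pi f+c=0$ against $\nu$ gives $c=0$. Next,

$$\nu|P_\pi^{m+1}f-P_\pi^mf|\le\nu|P_\pi f-f|=0,$$

so (1) implies $f=\nu f$ almost surely under $\nu$. The gradient of a $C^1$ function vanishes Lebesgue-almost everywhere on each level set, so $\nabla f=0$ almost surely under $\nu$. If $(X,A)\sim\nu\otimes\alpha$, then $F_\pi(X,A)\sim\nu$. Hence

$$\langle\ell_\pi,(f,c)\rangle=\mathbb E[\nabla f(F_\pi(X,A))\cdot\Delta(X,A)]=0.$$

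(b) Choose a smooth $\varphi\ge0$ with $\nu_p\varphi>0$, supported in a closed ball disjoint from $\operatorname{supp}\nu$. Adding $\varphi(X_t)$ to every reward changes $J(p)$ but not $J(\pi)$. It leaves the data unchanged unless some $X_t$ enters the ball.

Take a smooth $\psi\ge0$ that vanishes on $\operatorname{supp}\nu$ and is at least one on the ball. Each $P_\pi^m\psi$ is continuous and nonnegative with $\nu$-mean zero, so it vanishes on $\operatorname{supp}\nu$. Iterating the Taylor bound (10) below gives, for fixed $t$,

$$\mathbb E\psi(X_t)=\mathbb EP_\pi^{t-1}\psi(X_1)+O(1/n)\to0.$$

A union bound over $t\le T$ finishes the proof. ∎

### A.3 Proof of Theorem 3

Fix $p\in\{0,1\}$. Here $\lambda\sim T^{-1/2}$. By (6) and Lemma 2, $\|\hat h_p\|=O_P(1)$, and both $\hat b_p(\hat h_p)$ and $b_p(\hat h_p)$ are $O_P(\lambda)$.

By full support and (1), each element of $\ker\mathcal L_p^*$ has $c=0$ and $f$ constant on $\mathcal X$. Subtracting the projection of $v_p$ onto this kernel therefore changes $V_p$ on $\mathcal X$ only by a constant. So we may assume that $v_p$ lies in the closure of the range of $\mathcal L_p$.

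Set $\hat e_t=\hat R_t(p)+V_p(\hat X_t(p))-V_p(X_t)-J(p)$. Rearranging (2) gives the exact identity

$$
\begin{aligned}
(p-\pi)\hat\tau(p)={}&J(p)-\mathbb E_T\bar R_t+\mathbb E_T\big[\{1+(p-\pi)\hat h_p(X_t)\}\hat e_t\big]\\
&+(p-\pi)\langle\hat b_p(\hat h_p),v_p\rangle+\frac{V_p(X_1)-V_p(X_{T+1})}T .
\end{aligned}\tag{8}
$$

*The imbalance is negligible.* The first-order condition for (2) gives $\langle\hat b_p(\hat h_p),\hat{\mathcal L}_pg\rangle=-\lambda^2\langle\hat h_p,g\rangle$ for every $g\in H$. Decompose

$$v_p=\hat{\mathcal L}_pg+(\mathcal L_p-\hat{\mathcal L}_p)g+(v_p-\mathcal L_pg).$$

Then

$$|\langle\hat b_p(\hat h_p),v_p\rangle|\le O_P(\lambda^2)\|g\|+O_P(\lambda)\|v_p-\mathcal L_pg\|,$$

where the $O_P$ terms do not depend on $g$. The last norm can be made arbitrarily small, so the left side is $o_P(T^{-1/2})$.

*The weights can be replaced by their limit.* Given $\mathcal F_t$, the difference $\hat e_t-e_p(X_t,A_t)$ has mean $O(1/n)$ and second moment $O(1/n)$, by Assumption 1 and Taylor's theorem. Also, $e_p(X_t,A_t)$ has conditional mean zero. Hence the functional $M(g)=\sqrt T\,\mathbb E_T[g(X_t)\hat e_t]$ satisfies $\|M(g)\|_{L^2}\le C\|g\|_\infty$ for large $T$.

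Let $H'$ be the periodic Sobolev space of order $s-1$. Summing over its trigonometric basis shows that $M$ has norm $O_P(1)$ on $H'$. It vanishes on the subspace $H'_0$ of functions that are zero on $\mathcal X$.

The operator $\mathcal L_p$ extends continuously to $H'$, and its kernel is $H'_0$. Indeed, $\mathcal L_pg=0$ makes $g\nu$ a $P_p$-invariant signed measure of total mass zero, and such a measure is zero by (1). Now $\hat h_p-h_p$ is bounded in probability in $H$, and $\mathcal L_p(\hat h_p-h_p)=b_p(\hat h_p)\to0$ in probability. Balls of $H$ are compact in $H'$, so the $H'$-distance from $\hat h_p-h_p$ to $H_0'$ tends to zero in probability. Thus $M(\hat h_p-h_p)=o_P(1)$.

*Conclusion.* We may now replace the weight in (8) by $w_p$, and $\hat e_t$ by $e_p(X_t,A_t)$. Subtracting the case $p=0$ from the case $p=1$,

$$\hat\theta-\theta=\mathbb E_T\big[w_1(X_t)e_1(X_t,A_t)-w_0(X_t)e_0(X_t,A_t)\big]+o_P(T^{-1/2}).$$

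The summands are martingale differences with bounded fourth moments. Their conditional variance is a continuous function of $X_t$. Its time average tends to $\sigma^2$, by (11) below and uniform approximation by smooth functions. The martingale central limit theorem now applies. Applying it to linear combinations of block sums gives joint normality and independence of the block estimates.

Finally, $|w_1-w_0|\le C\delta$ by Assumption 4, and $|e_1-e_0|\le C\delta$ by Lemma 1. Hence $\sigma\le C\delta$. ∎

### A.4 Proof of Theorem 4

Let $g_k=u(p^*)-u(\pi_k)$, and let $E_k$ be the supremum over $p$ of the slope error in epoch $k$. Theorem 1, applied conditionally on earlier epochs, gives $\mathbb EE_k^2\le C(2^{-k}+n^{-2})$. By the choice of $\pi_{k+1}$ and the growth condition,

$$g_{k+1}\le E_k\big(|p^*-\pi_k|+|\pi_{k+1}-\pi_k|\big)\le E_k\big(2\sqrt{g_k/\kappa}+\sqrt{g_{k+1}/\kappa}\big).$$

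The inequality of arithmetic and geometric means gives $g_{k+1}\le g_k/4+17E_k^2/\kappa$. Therefore

$$2^{k+1}\mathbb Eg_{k+1}\le\tfrac12\,2^k\,\mathbb Eg_k+C(1+2^k/n^2).$$

Summing over the $O(\log T)$ epochs proves the result. ∎

### A.5 Proof of Theorem 5

We describe the construction for $d=1$. In higher dimensions, fill the other coordinates with independent uniform shocks.

Let the $\xi_t$ be i.i.d. uniform on $[0,1]$, and let all $z_t$ and $z_{it}$ be independent standard normals. Set $X_1=0$ and

$$Y_{it}(w)=\xi_t+\tfrac\delta2\,w\,\xi_t(1-\xi_t),\qquad m_t=\xi_t+\tfrac\delta4\,\xi_t(1-\xi_t),\qquad m_0=0.$$

The transition does not depend on $x$, and its density satisfies Proposition 1(b). With $\bar W_t$ the treated fraction,

$$X_{t+1}-m_t=\tfrac\delta2\,\xi_t(1-\xi_t)(\bar W_t-\tfrac12).$$

We use five families of rewards, indexed by $\gamma\in[-1,1]$.

| Family | Reward $R_{it}(w)$ | Setting | Slope of $J$ |
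|---|---|---|---|
| 1 | $\gamma X_t+z_t$ | independent shocks | $\gamma\delta/12$ |
| 2 | $\gamma\delta w+z_{it}$ | independent shocks | $\gamma\delta$ |
| 3 | $\gamma\delta(w-\frac12)+z_t$ | switchback or averages only | $\gamma\delta$ |
| 4 | $\gamma X_t+(z_t-\gamma m_{t-1})$ | dependent shocks | $\gamma\delta/12$ |
| 5 | $\gamma(x-m_t)+z_t$ | static, at equilibrium $x$ | $\gamma\delta/12$ |

In family 4 the shock is $(\xi_t,z_t-\gamma m_{t-1})$, and $\alpha$ is the product of the uniform and standard normal laws. The conditional $\chi^2$ divergence is at most $e^{\gamma^2}-1$, so Assumption 2 holds when $|\gamma|\le\varepsilon/2$. In this family, $\theta$ is also exactly the long-run effect under the actual shocks.

Reveal the past $\xi_t$ to the platform. Their law does not depend on $\gamma$, and the remaining observations are Gaussian shifts. In families 3–5, there is only one informative number per day. Its mean is $\gamma\delta(\bar W-1/2)$ times a known factor in $[0,1]$, where $\bar W$ is the current or previous treated fraction.

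Let $\mathbb P_\gamma$ be the law of the data. For any design, the chain rule bounds $\mathrm{KL}(\mathbb P_0\|\mathbb P_\gamma)$ by $\gamma^2T/2$ in family 1 and by $\gamma^2\delta^2nT/2$ in family 2. In families 3–5 it gives

$$\mathrm{KL}(\mathbb P_0\|\mathbb P_\gamma)\le\frac{\gamma^2\delta^2}2\sum_{t=1}^T\mathbb E_0(\bar W_t-\tfrac12)^2. \tag{9}$$

Choose $\gamma$ as follows:

- in family 1, $\gamma=T^{-1/2}$;
- in family 2, $\gamma=\min\{1,(\delta\sqrt{nT})^{-1}\}$;
- in families 3 and 5, $\gamma=\min\{1,(\delta\sqrt T)^{-1}\}$;
- in family 4, $\gamma=\min\{\varepsilon/2,(\delta\sqrt T)^{-1}\}$.

Each divergence is then at most $1/2$, so the total variation distance is at most $1/2$ by Pinsker's inequality. The two values of $\theta$ differ by at least $\gamma\delta/12$. Le Cam's two-point bound gives root mean squared error at least $c_0\gamma\delta$. Families 1, 2 and 4 prove (a), family 3 proves (b), and family 5 proves (c). ∎

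### A.6 Proof of Theorem 6

We follow the arguments used for dynamic pricing by Broder and Rusmevichientong (2012). Take the families above with $\delta=1$ and $|\gamma|\le1/2$. In each, $J$ is affine with slope $a\gamma$, where $a\in\{1/12,1\}$. Thus $p^*_\gamma=1/2+a\gamma/2\in I$, and $u(p^*_\gamma)-u(p)=(p-p^*_\gamma)^2$.

In family 1, the first $t-1$ days have Fisher information at most $t-1$ about $\gamma$. Fix a prior on $[-1/2,1/2]$ with a smooth density that vanishes at the endpoints and has finite Fisher information $\mathcal I_0$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk of $p_t$ for $p_\gamma^*$ below by $(a/2)^2/(t-1+\mathcal I_0)$. Summing over $t$ gives $c_0\log T$.

For the three remaining cases use families 3, 5 and 4, respectively, with $\gamma=T^{-1/4}/2$. If the regret at parameter zero exceeds $\sqrt T$, we are done. Otherwise, note that

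$$\mathbb E_0(\bar W_t-\tfrac12)^2\le\mathbb E_0(p_t-\tfrac12)^2+\frac1{4n}.$$

Since $n\ge\sqrt T$, the bound (9) is at most $5/32$, and the total variation distance is below $1/2$. For every $t$, it follows that

$$\mathbb E_0(p_t-p_0^*)^2+\mathbb E_\gamma(p_t-p_\gamma^*)^2\ge\tfrac12(a\gamma/4)^2.$$

The two regrets therefore sum to at least $c_0T\gamma^2$, which is of order $\sqrt T$. ∎

## Appendix B: Proofs of Technical Results

### B.1 Proof of Lemma 1

By (1), the series for $V_p$ converges in $C^s$, has norm at most $C$, and solves the stated equation. Put

$$g=r_p-r_{p'}+(P_p-P_{p'})V_{p'}.$$

Assumption 3 and the $C^3$ bound on $V_{p'}$ give $\|g\|_{C^2}\le C\delta|p-p'|$. Subtracting the equations for $p$ and $p'$,

$$(I-P_p)(V_p-V_{p'})=g-\{J(p)-J(p')\}.$$

Integrating against $\nu_p$ gives $J(p)-J(p')=\nu_pg$. By (1), $V_p-V_{p'}$ differs from $\sum_m(P_p^mg-\nu_pg)$ by a constant. This proves the Lipschitz bounds.

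Integrating the equation for $V_p$ against $\nu$ gives $J(p)=\nu r_p+\nu[P_pV_p-P_\pi V_p]$, which is (5) for $p\ne\pi$. The Lipschitz bound makes the right side of (5) continuous at $\pi$. So $J'(\pi)$ exists and equals it. ∎

### B.2 Proof of Lemma 2

*Step 1: an averaging bound.* Given $(\mathcal F_t,A_t)$, the pair $(X_{t+1},\hat\Delta_t)$ is an average of $n$ independent bounded vectors. Its mean is $(F_\pi,\Delta)(X_t,A_t)$. Taylor's theorem and Assumption 2 give

$$\big|\mathbb E[\psi(X_{t+1})\mid\mathcal F_t]-P_\pi\psi(X_t)\big|\le C\|\psi\|_{C^2}(n^{-1}+\varepsilon). \tag{10}$$

For $g\in C^2(\mathcal X)$, let $\psi=\sum_m(P_\pi^mg-\nu g)$. Then $g-\nu g=\psi-P_\pi\psi$ and $\|\psi\|_{C^2}\le C\|g\|_{C^2}$. So $\sum_t(g(X_t)-\nu g)$ is the sum of a martingale with bounded increments, the errors in (10), and two boundary terms.

Apply Burkholder's inequality to this martingale, and to the one with increments $Z_t-\mathbb E[Z_t\mid\mathcal F_t]$. For any $\mathcal F_{t+1}$-measurable $Z_t$, this yields

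$$\|\mathbb E_TZ_t-\nu g\|_{L^4}\le C\Big(\frac{\max_t\|Z_t\|_{L^4}}{\sqrt T}+\lambda\|g\|_{C^2}+\max_t\big\|\mathbb E[Z_t\mid\mathcal F_t]-g(X_t)\big\|_{L^4}\Big). \tag{11}$$

*Step 2: fixed test functions.* Let $h$ and $f$ have $C^4$ norm at most one. For $k=0,1,2$, put

$$Z_t=h(X_t)\,\partial_p^kf(\hat X_t(p))=h(X_t)\,\nabla^kf(\hat X_t(p))[\hat\Delta_t^{\otimes k}],\qquad g=h\,\partial_p^kP_pf .$$

By Assumption 3, $\|g\|_{C^2}\le C\delta^k$. Since $\|\hat\Delta_t\|_{L^4}\le C(\delta+n^{-1/2})$ and $\hat\Delta_t$ is bounded, $\|Z_t\|_{L^4}$ is at most $C$ for $k=0$ and at most $C(\delta+n^{-1/2})$ for $k=1,2$.

A second-order expansion in $(X_{t+1},\hat\Delta_t)$ uses $k+2\le4$ derivatives of $f$. It gives

$$\mathbb E[Z_t\mid\mathcal F_t,A_t]=h(X_t)\,\nabla^kf\big(F_p(X_t,A_t)\big)\big[\Delta(X_t,A_t)^{\otimes k}\big]+O(1/n).$$

Averaging the leading term under $\alpha_t$ instead of $\alpha$ changes it by at most $C\delta^k\varepsilon$. Write $M_k(h,f,p)=\mathbb E_TZ_t-\nu g$. Then (11) gives

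$$\|M_0\|_{L^4}\le C\lambda,\qquad\|M_1\|_{L^4}+\|M_2\|_{L^4}\le C\lambda_\delta .$$

We have $\sup_p|M_k|\le|M_k(h,f,0)|+\int_0^1|M_{k+1}|\,dp$ and $\lambda_\delta\le2\lambda$. So the bounds on $M_0$ and $M_1$ also hold with a supremum over $p$ inside the norm.

*Step 3: summing over a basis.* Observe that

$$\langle(\hat{\mathcal L}_p-\mathcal L_p)h,(f,c)\rangle=\mathbb E_T[h(f+c)(X_t)]-\nu[h(f+c)]-M_0(h,f,p),$$

$$\langle\hat\ell_p-\ell_p,(f,c)\rangle=\int_0^1M_1\big(1,f,\pi+y(p-\pi)\big)\,dy .$$

The first difference on the right is controlled by (11). Bound each operator norm by its Hilbert–Schmidt norm in the basis $(\phi_j)$, and use

$$\Big\|\Big(\sum_jU_j^2\Big)^{1/2}\Big\|_{L^4}^2\le\sum_j\|U_j\|_{L^4}^2 .$$

By (4), the sums converge. This gives the claimed bounds for $\hat{\mathcal L}_p$ and $\hat\ell_p$.

*Step 4: rewards.* Apply (11) with $Z_t=h(X_t)\hat R_t(p)$ and $g=hr_p$. The fourth moment is bounded, and the conditional bias is at most $C\varepsilon$ by Cauchy–Schwarz. The error is affine in $p$, so only $p=0,1$ matter. Summing over the basis gives $C\lambda$.

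Finally, take $Z_t=\hat\Gamma_t$ and $g=r_1-r_0$. Conditional independence and the fourth-moment assumption give $\|\hat\Gamma_t\|_{L^4}\le C(\delta+n^{-1/2})$. The conditional bias is at most $C\delta\varepsilon$, and $\|g\|_{C^2}\le C\delta$. So (11) gives $C\lambda_\delta$. ∎

### B.3 Proof of Proposition 1

(a) Let $\Phi_m$ be a composition of $m$ maps $F_p(\cdot,a)$, and let $d_k(m)$ be the supremum of the norm of its $k$th derivative. Then $d_1(m)\le\rho^m$. Suppose that the derivatives of orders $1,\dots,k-1$ are $O(\rho^m)$. The chain rule then gives $d_k(m+1)\le\rho\,d_k(m)+C\rho^{2m}$, so $d_k(m)\le C\rho^m$ as well.

Hence the oscillation of $P_p^mf$, and its derivatives of orders $1,\dots,k$, are at most $C\rho^m\|f\|_{C^k}$. An invariant law exists because the chain is Feller on a compact set. This proves (1).

Contraction also gives $|x_t^1-x_t^0|\le C\delta$. We have

$$G_w(x_t^w,A_t)-J(w)=e_w(x_t^w,A_t)+V_w(x_t^w)-V_w(x_{t+1}^w).$$

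By Lemma 1, $e_1(x^1_t,a)-e_0(x_t^0,a)$ is bounded by $C\delta$. It has $\alpha$-mean zero, so its mean under $\alpha_t$ is $O(\delta\varepsilon)$. The telescoped terms for the two trajectories differ by $O(\delta)$. Averaging over $t$ proves the claim.

(b) The lower bound on $q_p$ contracts oscillations, and the total variation norm of signed measures of mass zero, by a factor $1-1/B$. Since $\|P_pf\|_{C^s}\le C\|f\|_\infty$, this proves (1).

The density of $\nu_p=\nu_pP_p$ is at least $1/B$ and has $C^s$ norm at most $B$. The identity

$$\nu_p-\nu_{p'}=\sum_{m\ge0}\nu_{p'}(P_p-P_{p'})P_p^m$$

bounds the total variation distance by $C\delta|p-p'|$. Then

$$\nu_p-\nu_{p'}=(\nu_p-\nu_{p'})P_p+\nu_{p'}(P_p-P_{p'})$$

gives the same bound for the difference of densities in $C^s$. Dividing by the density of $\nu_{p'}$ proves Assumption 4. ∎

### B.4 Verification of Example 2

Condition on $A'_t$. The map $\xi\mapsto F_p(x,\xi)$ averages the maps $\xi\mapsto\xi e^\beta/(1-\xi+\xi e^\beta)$ over arms, types and previous unit states. The previous states have weights $x$ and $1-x$, which gives Assumption 1.

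This average is an increasing bijection of $[0,1]$, with derivative bounded above and away from zero. It is bounded in $C^{s+2}$ jointly in $(x,\xi)$, and $\|F_1-F_0\|_{C^{s+2}}\le C\delta$. Its inverse $g_p(x,y)$ is therefore bounded in $C^{s+2}$, with $\|\partial_pg_p\|_{C^{s+1}}\le C\delta$.

Relative to the Beta$(a_1,a_2)$ law of $\xi_t$, the transition density is

$$\Big(\frac{g_p}{y}\Big)^{a_1-1}\Big(\frac{1-g_p}{1-y}\Big)^{a_2-1}\,\partial_yg_p .$$

Both ratios are averages of $\partial_yg_p$ over an interval. Hence each factor is bounded away from zero, is bounded in $C^s$, and has $p$-derivative $O(\delta)$ in $C^s$. Averaging over $A_t'$ preserves these properties, so Proposition 1(b) applies. ∎
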